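\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{disc}{Discussion}
\newtheorem{obs}{Observation}
\def\eps{\varepsilon}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title{\textbf{Lyapunov spectrum of mean-field coupled expanding circle maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lyapunov exponents of $N$ smooth expanding circle maps with weak additive mean-field coupling. Takeuchi, Chat\'e, Ginelli, Politi and Torcini predicted that the spectrum of a globally coupled chaotic system consists of a flat bulk and of two bands, each of order $\log N$ exponents, which stay away from the bulk as $N\to\infty$. We prove this for an open and dense set of site maps and coupling functions, and we identify the limiting values. In particular, for every sufficiently small nonzero coupling the largest exponent converges to the topological entropy of the site map. The proof rests on describing the system by the evolution of the distribution of its sites.
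\end{abstract}

\section{Introduction}

A globally coupled map is a collection of $N$ identical dynamical systems, the sites, each of which is driven by an average taken over all of them. Such systems were introduced by Kaneko \cite{Kan} as simple models of high dimensional chaos. The standard quantitative description of this chaos is the Lyapunov spectrum $\lambda_1\ge\dots\ge\lambda_N$, and, as for spatially extended systems \cite{Rue}, a basic problem is to find its behaviour in the thermodynamic limit.

There is a tempting answer. For weak coupling the mean field is almost constant, the sites are almost independent, and the off-diagonal entries of the Jacobian are of order $1/N$. One may thus expect every exponent to converge to the exponent $\lambda_*$ of a single site driven by the constant field. Takeuchi, Chat\'e, Ginelli, Politi and Torcini \cite{TCGPT} argued, from simulations and a diffusion approximation, that this is false. According to them the spectrum is \textit{flat} at $\lambda_*$ except for \textit{two bands of order $\log N$ exponents} at its ends, whose limits differ from $\lambda_*$. The effect is a relative of Daido's coupling sensitivity of chaos \cite{Dai}. The analysis was later contested by Velasco, L\'opez and Paz\'o \cite{VLP}. For positive multipliers they found a regime in which $\lambda_1$ tends to the growth rate of the averaged multiplier, with finite size corrections different from those of \cite{TCGPT}. Neither work claims a proof.

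The mathematical literature has concentrated on the \textit{distribution} of the sites. Keller \cite{Kel} proved stability of the stationary density for weakly coupled expanding maps. S\'elley and B\'alint \cite{SB} treated finitely many sites and a continuum of sites as atomic and absolutely continuous solutions of one and the same evolution of measures, in which all sites are moved by a circle map determined by the current measure. They controlled this evolution through the total variation of the density. Stability, response and propagation of chaos have since been established in considerable generality (\cite{BKST}, \cite{ST}, \cite{Gal}, \cite{Tan}, see also the survey \cite{Tan2}), and exponents attached to observables in the mean-field limit are the subject of \cite{AT}. We know of no earlier proof of the picture of \cite{TCGPT} for a deterministic system. In the model of \cite{SB} the Jacobian is constant, and the problem does not arise.

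We address two questions:
\begin{itemize}
\item Is the spectrum asymptotically flat, and how many exponents are exceptional?
\item What is the limit of the largest exponent, and what are the limiting values of the two bands?
\end{itemize}

We answer both for weakly coupled expanding circle maps, using the point of view of \cite{SB}. The exceptional exponents turn out to be produced by very rare sites, so the law of one site has to be known on the scale of large deviations. The obstacle is that a change in the trajectory of one site displaces each of the others by $O(1/N)$, and the accumulated effect on its law is a priori exponential in time. We show that this effect is the integral of a derivative against the distribution of the sites, so that it is \textit{bounded by the total variation of the stationary density}, uniformly in time. The same cancellation gives the sharp upper bound on $\lambda_1$.

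Some further ingredients are borrowed. Bounds by fractional moments, and the dominance of rare paths, come from the theory of directed polymers and random matrix products (\cite{DS}, \cite{CD}). Our nondegeneracy condition resembles the transversality condition of Tsujii \cite{Tsu}. The counting of half-spaces in section \ref{s44} is that of Vapnik and Chervonenkis.

Section \ref{s2} contains the model and the results, with some discussion of their meaning. Section \ref{s3} describes the distribution of the sites, first for a continuum of sites and then for finite $N$. The theorems are proved in section \ref{s4}, and section \ref{s5} lists what remains open.

\section{Setting and statement of results}\label{s2}

Let $\T=\R/\Z$, let $T:\T\to\T$ be a $C^\infty$ map of degree $d$ with $T'\ge a>1$, and let $w\in C^\infty(\T,\R)$. For a probability measure $\mu$ on $\T$ put
\[
F_\mu(x)=T(x)+\eps\int w\dd\mu \mod 1,\qquad \cS\mu=(F_\mu)_*\mu .
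\]
A configuration $x\in\T^N$ has the distribution $\mu^x=\frac1N\sum_i\delta_{x_i}$. The system of $N$ sites is
\begin{equation}\label{model}
(F(x))_i=F_{\mu^x}(x_i)=T(x_i)+\frac{\eps}{N}\sum_{j=1}^Nw(x_j)\mod 1,
\end{equation}
so that $\mu^{F(x)}=\cS\mu^x$. This is the additive form of Kaneko's model, on the circle.

Throughout, $|\eps|\le\eps_0$, where $\eps_0>0$ is small and depends only on $T$ and $w$. Then $F$ is expanding, and it has an ergodic invariant probability measure $\P_N$ with a smooth positive density $\rho_N$. Its Lyapunov exponents
\[
\lambda_1\ge\lambda_2\ge\dots\ge\lambda_N
\]
are those of Lebesgue almost every orbit. The operator $\cS$ has a unique fixed point $\mu_*$ with a density $\rho_*$ of bounded variation (Lemma \ref{l1}). We write
\[
T_*=F_{\mu_*},\qquad \lambda_*=\int\log T'\dd\mu_* .
\]

For a smooth expanding circle map $Q$ of degree $d$ let
\[
L_Q(q)=\lim_{n\to\infty}\frac1n\log\int\big((Q^n)'\big)^q\dd x,\qquad L=L_{T_*}.
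\]
This is the pressure of $(q-1)\log Q'$, and we use its standard properties (\cite{PP}, \cite{Bal}). It is analytic and convex, and it depends continuously on $Q$ together with its derivatives. Each $L_Q'(q)$ is the exponent of an invariant measure. It is strictly convex unless all periodic orbits have the same exponent, that is, unless $Q$ is smoothly conjugate to $x\mapsto dx$. Furthermore,
\[
L(0)=0,\qquad L'(0)=\lambda_*,\qquad L(1)=\log d .
\]

Our first result needs no further assumption.

\begin{theo}\label{t1}
Let $s>0$, $0<q\le1$ and $k=\lceil s\log N\rceil$. Then
\begin{align*}
\limsup_{N\to\infty}\frac1k\sum_{j=1}^k\lambda_j&\le\frac{L(q)}q+\frac{1-q}{qs},\\
\liminf_{N\to\infty}\frac1k\sum_{j=1}^k\lambda_{N+1-j}&\ge-\frac{L(-q)}q-\frac{1-q}{qs}.
\end{align*}
Consequently there is a constant $C$ such that, for every $\delta\in(0,1)$ and all large $N$, at most $C\delta^{-2}\log N$ exponents lie outside $[\lambda_*-\delta,\lambda_*+\delta]$.
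\end{theo}

Bands cannot be present without some hypothesis, since all exponents coincide when $w$ is constant. For $\sigma=\pm1$ put $\chi_\sigma(Q)=\sigma L_Q'(\sigma)$ and
\[
(A,b)=(T',\,w')\ \text{ if }\sigma=1,\qquad (A,b)=(1/T',\,1)\ \text{ if }\sigma=-1 .
\]

\begin{defi}
The pair $(T,w)$ is \textit{nondegenerate} if $T$ is not smoothly conjugate to $x\mapsto dx$ and, for both signs $\sigma$, the equation
\begin{equation}\label{coh}
A\cdot(B\circ T)=b+\zeta B
\end{equation}
has no solution with $B\in C^1(\T,\mathbb{C})$, $\zeta\in\mathbb{C}$ and $|\zeta|\le e^{\chi_\sigma(T)}$.
\end{defi}

\begin{theo}\label{t2}
Let $(T,w)$ be nondegenerate and $0<|\eps|\le\eps_0$. Then $-L(-1)<\lambda_*<\log d$, and the following hold.
\begin{enumerate}[(A)]
\item $\lim_{N\to\infty}\lambda_1=\log d$.
\item For every $\delta>0$ there is $c>0$ such that, for all large $N$ and all $k\le c\log N$,
\[
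\lambda_k\ge\log d-\delta,\qquad \lambda_{N+1-k}\le-L(-1)+\delta .
\]
\item If $k_N\to\infty$ and $k_N/\log N\to0$, then $\lambda_{k_N}\to\log d$ and $\lambda_{N+1-k_N}\to-L(-1)$. If $\min(k_N,N-k_N)/\log N\to\infty$, then $\lambda_{k_N}\to\lambda_*$.
\end{enumerate}
\end{theo}

\begin{theo}\label{t3}
The nondegenerate pairs form an open and dense set in the $C^\infty$ topology. The pair $T(x)=2x+\beta\sin2\pi x$, $w(x)=\cos2\pi x$ is nondegenerate for all sufficiently small $\beta\ne0$.
\end{theo}

\begin{disc}
\textbf{The shape of the spectrum.} For every small $\delta>0$, the number of exponents above $\lambda_*+\delta$ lies between two positive multiples of $\log N$, and so does the number below $\lambda_*-\delta$. This is the structure predicted in \cite{TCGPT}. The diffusion approximation used there gives $\lambda_*+\frac12L''(0)$ for the limit of $\lambda_1$, which is the second order Taylor approximation of the true value $L(1)$. That value is the \textbf{topological entropy} of $T$ and does not depend on the coupling. At $\eps=0$ all exponents equal the metric entropy of $T$, which is smaller. Hence the limits $N\to\infty$ and $\eps\to0$ do not commute.

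\textbf{The mechanism.} A unit perturbation of one site reaches all other sites, through the mean field, with size $1/N$. A fraction $e^{-nI(\chi)}$ of the sites then expands at the rate $\chi$ for $n$ steps, where $I$ is the Legendre transform of $L$. Such sites exist up to the time $n=\log N/I(\chi)$, when they carry a perturbation of size $e^{n\chi}/N=e^{n(\chi-I(\chi))}$ and the cycle starts again. The best choice of $\chi$ gives the rate $L(1)$. The mean field transmits one number per time step, so a cycle has room for order $\log N$ independent perturbations. Most of the proof consists in excluding cancellations along this cycle.
\end{disc}

\begin{con}
Under the assumptions of Theorem \ref{t2}, both averages in Theorem \ref{t1} converge, and their limits are the bounds given there, optimized over $q\in(0,1]$.
\end{con}

\section{Distribution of the sites}\label{s3}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $T$ and $w$, and $\asymp$ means that a ratio lies between two such constants. The supremum norm is $\|\cdot\|$. Neighbourhoods of measures refer to the weak topology, in which $\cS$ is continuous.

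\subsection{Continuum of sites}

The following is of the type proved in \cite{Kel}, \cite{SB} and \cite{Gal}. We include the short argument.

\begin{lem}\label{l1}
The operator $\cS$ fixes a density $\rho_*\asymp1$ with $\|\rho_*\|_{C^2}\le C$. There is $\theta<1$ such that $\|\cS^nf-\rho_*\|_{BV}\le C\theta^n\|f-\rho_*\|_{BV}$ for every probability density $f$ of bounded variation.
\end{lem}

\begin{proof}
Let $\cL_s$ be the transfer operator of $T+s$. These operators satisfy a common Lasota--Yorke inequality, $\|(\cL_s-\cL_0)f\|_{L^1}\le C|s|\|f\|_{BV}$, and $\cL_0$ has a spectral gap. It follows in the usual way \cite{Bal} that, for some $\theta_0<1$ and all small $s_1,\dots,s_n$,
\[
\|\cL_{s_n}\cdots\cL_{s_1}f\|_{BV}\le C\theta_0^n\|f\|_{BV}\qquad\text{if }\textstyle\int f=0 .
\]
The invariant densities of $T+s$ depend continuously on $s$, are bounded in $C^2$ and are bounded away from zero. By the intermediate value theorem there is $m_*$ such that the invariant density $\rho_*$ of $T+\eps m_*$ satisfies $\int w\rho_*=m_*$.

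Let $f_n=\cS^nf$ and $s_n=\eps\int wf_n$. The function $\cL_{s_n}\rho_*$ is the translate of $\rho_*$ by $s_n-\eps m_*$, so $\|\cL_{s_n}\rho_*-\rho_*\|_{BV}\le C|\eps|\|f_n-\rho_*\|_{BV}$. Iterating $f_{n+1}-\rho_*=\cL_{s_n}(f_n-\rho_*)+(\cL_{s_n}\rho_*-\rho_*)$ gives
\[
\|f_n-\rho_*\|_{BV}\le C\theta_0^n\|f-\rho_*\|_{BV}+C|\eps|\sum_{l<n}\theta_0^{n-1-l}\|f_l-\rho_*\|_{BV}.
\]
The claim follows with $\theta=\theta_0+C|\eps|$.
\end{proof}

\subsection{Finite system size}

The map $F$ lifts to a diffeomorphism of $\R^N$ with $F(x+\alpha)=F(x)+d\alpha$ for $\alpha\in\Z^N$. Its Jacobian matrix $J$ satisfies
\begin{equation}\label{jac}
J_{ij}(x)=T'(x_i)\delta_{ij}+\frac\eps Nw'(x_j),\qquad
\det J(x)=\Big(1+\eps\int\frac{w'}{T'}\dd\mu^x\Big)\prod_iT'(x_i).
\end{equation}
It expands the $\ell^1$ norm by at least $a-|\eps|\|w'\|>1$, and $\log\det J$ is $C$-Lipschitz for the $\ell^1$ distance. The density $\rho_N$ is the limit of the pushforwards of the constant density. Summing the distortion along inverse branches, we get
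\begin{equation}\label{lip}
|\log\rho_N(x)-\log\rho_N(\tilde x)|\le C_0\sum_i|x_i-\tilde x_i|,
\end{equation}
with $C_0$ independent of $N$ and $\eps$.

\begin{lem}\label{l2}
For every neighbourhood $\cU$ of $\mu_*$, the probability $\P_N(\mu^x\notin\cU)$ is exponentially small in $N$.
\end{lem}

\begin{proof}
Let $\varphi$ be smooth and $t>0$ small. Make the change of variables $x_i\mapsto x_i+t\varphi(x_i)$ in $\int\rho_N=1$. By \eqref{lip} and $\log(1+v)\ge v-v^2$,
\[
\E\exp\Big(Nt\int\varphi'\dd\mu^x\Big)\le\exp\big(NtC_0\|\varphi\|+Nt^2\|\varphi'\|^2\big).
\]
So for every $\eta>0$ the event $\int\varphi'\dd\mu^x>C_0\|\varphi\|+\eta$ has exponentially small probability.

The measures with $\int\varphi'\dd\mu\le C_0\|\varphi\|$ for all $\varphi$ form the set $\mathcal K$ of densities with total variation at most $C_0$. By compactness, the complement of an open neighbourhood of $\mathcal K$ is covered by finitely many events of the above type. We may take $\cU$ open. By Lemma \ref{l1} there is $n$ with $\cS^n\mathcal K\subset\cU$, and then $\cS^{-n}\cU$ is an open neighbourhood of $\mathcal K$. Finally, $\mu^x$ and $\cS^n\mu^x=\mu^{F^n(x)}$ have the same law.
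\end{proof}

It is convenient to reverse time. Let $y(0),y(1),\dots$ be the stationary Markov chain with marginal $\P_N$ and $F(y(r))=y(r-1)$. Let $\cF_r$ be the $\sigma$-algebra generated by $y(0),\dots,y(r)$. Fix a lift $x$ of $y(0)$. The next $n$ steps are $y(r)=F^{-r}(x+\alpha)$, where $\alpha\in(\Z/d^n\Z)^N$ has the conditional probability
\begin{equation}\label{prob}
\frac{\rho_N(y(n))}{\rho_N(x)\prod_{r=1}^n\det J(y(r))}.
\end{equation}
We call $\alpha_i$ the \textit{label} of site $i$. With $m_r=\int w\dd\mu^{y(r)}$ we have $T(y_i(r))+\eps m_r=y_i(r-1)$.

\begin{obs}\label{o1}
Suppose that $\alpha$ and $\tilde\alpha$ differ only on a set $H$ of sites. Then, for all $r$ and all $j\notin H$,
\[
|y_j(r)-\tilde y_j(r)|\le C|\eps||H|/N,\qquad |m_r-\tilde m_r|\le C|H|/N .
\]
Indeed, $\Delta_r=\max_{j\notin H}|y_j(r)-\tilde y_j(r)|$ satisfies $\Delta_0=0$ and $a\Delta_r\le\Delta_{r-1}+|\eps||m_r-\tilde m_r|$, while $|m_r-\tilde m_r|\le2\|w\||H|/N+\|w'\|\Delta_r$.
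\end{obs}

For a single site put $D_r(x,\alpha)=(T_*^r)'(T_*^{-r}(x+\alpha))$. By the Ruelle--Perron--Frobenius theorem, uniformly in $x$ and $n$,
\begin{equation}\label{rpf}
\sum_{\alpha \bmod d^n}D_n(x,\alpha)^{q-1}\asymp e^{nL(q)},\qquad |q|\le2 .
\end{equation}
In the next lemma it is essential that the constants in (ii) do not depend on $n$.

\begin{lem}\label{l3}
Let $n\ge1$, and condition on $y(0)=x$.
\begin{enumerate}[(i)]
\item Given all other labels, every value of $\alpha_i$ has probability at least $C^{-n}$.
\item There is a neighbourhood $\cU_n$ of $\mu_*$ such that the following holds for all large $N$, uniformly in $x$. Let $|H|\le N/\log N$. Fix labels outside $H$ which can be completed in such a way that $\mu^{y(n)}\in\cU_n$. Then for every $i\in H$, given all other labels,
\[
\P(\alpha_i=\alpha)\asymp D_n(x_i,\alpha)^{-1},
\]
and $\prod_{l=1}^rT'(y_i(l))$ is within a factor $2$ of $D_r(x_i,\alpha_i)$ for all $r\le n$.
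\end{enumerate}
\end{lem}

\begin{proof}
We compare \eqref{prob} for two label vectors that differ only at $i$. By Observation \ref{o1} and \eqref{lip}, $\rho_N(y(n))$ changes by a bounded factor. Each $\det J(y(r))$ changes by a bounded factor too, which proves (i).

For (ii), Observation \ref{o1} shows that changing the labels in $H$ moves $\mu^{y(n)}$ by $o(1)$. Hence we may assume that $\mu^{y(n)}$ is as close to $\mu_*$ as we wish, depending on $n$, for all completions. The same then holds for $\mu^{y(r)}=\cS^{n-r}\mu^{y(n)}$. So the $m_r$ are close to $m_*$, which gives the last assertion.

The first factors of the determinants in \eqref{jac} change the logarithm of \eqref{prob} by $O(n/N)$ in total. It remains to bound the contribution of the factors $T'(y_j(r))$ with $j\ne i$. Let
\[
g=(T+\eps m_1)\circ\dots\circ(T+\eps m_n),
\]
and define $\tilde g$ in the same way for the second label vector. Then $\psi=\tilde g^{-1}\circ g$ is the lift of a circle diffeomorphism, and $\tilde y_j(n)=\psi(y_j(n))$ for $j\ne i$. Write $\psi=\mathrm{id}+\varphi/N$. Since $|m_r-\tilde m_r|\le C/N$ and inverse branches contract, $\|\varphi\|\le C$ uniformly in $n$. Also $\|\varphi\|_{C^2}$ is bounded by a constant that depends on $n$. The contribution in question is
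\[
\sum_{j\ne i}\log\frac{g'(y_j(n))}{\tilde g'(\tilde y_j(n))}=\sum_{j\ne i}\log\psi'(y_j(n))=\int\varphi'\dd\mu^{y(n)}+o(1).
\]
The possible functions $\varphi'$ form a precompact subset of $C(\T)$. So, if $\cU_n$ is small enough, the last integral is within $1$ of $\int\varphi'\rho_*=-\int\varphi\rho_*'$, and this is bounded by $\|\varphi\|\,|\rho_*|_{TV}\le C$.

Thus the ratio of the two probabilities is $\asymp D_n(x_i,\tilde\alpha_i)/D_n(x_i,\alpha_i)$. We conclude by \eqref{rpf} with $q=0$.
\end{proof}

\section{Growth of perturbations}\label{s4}

Let $M_t$ be the transpose of $DF^t(y(t))$ if $\sigma=1$, and its inverse if $\sigma=-1$. In both cases $M_t$ is $\cF_t$-measurable. By stationarity,
\begin{equation}\label{Sk}
S_k^\sigma:=\lambda_1^\sigma+\dots+\lambda_k^\sigma=\lim_{t\to\infty}\frac1t\,\E\log\|\wedge^kM_t\|,
\end{equation}
where $\lambda_j^+=\lambda_j$ and $\lambda_j^-=-\lambda_{N+1-j}$.

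Write $\langle\cdot\rangle$ for the average over the sites. By \eqref{jac}, $z(r)=M_rz$ satisfies
\begin{equation}\label{rec}
z_i(r)=A(y_i(r))\,z_i(r-1)+\eps\, h(y_i(r))\,\kappa_r,\qquad
\kappa_r=\gamma_r\big\langle u(y_j(r))\,z_j(r-1)\big\rangle ,
\end{equation}
where
\begin{align*}
h&=w', & u&=1, & \gamma_r&=1 &&\text{if }\sigma=1,\\
h&=1/T', & u&=w'/T', & \gamma_r&=-\big(1+\eps\langle u(y_j(r))\rangle\big)^{-1} &&\text{if }\sigma=-1 .
\end{align*}
We call $\kappa_r$ the \textit{kick} at time $r$. It is an $\cF_r$-measurable linear functional of $z$. One step of \eqref{rec} changes $\|z\|$ by a bounded factor. We write
\[
\Pi_i(t,r)=\prod_{t<l\le r}A(y_i(l)).
\]

\subsection{The bulk}

\begin{obs}\label{o2}
Fix $n$, and let $G$ be the event $\mu^{y(t+n)}\in\cU_n$. Let $Z_t>0$ be adapted, and suppose that
\[
\E(1_GZ_{t+n}\mid\cF_t)\le\Gamma Z_t,\qquad \log\frac{Z_{t+n}}{\Gamma Z_t}\le N^2 .
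\]
Use $\log v\le v$ on $G$ and Lemma \ref{l2} off $G$. For large $N$ this gives $\E\log(Z_{t+n}/Z_t)\le\log\Gamma+2$.
\end{obs}

\begin{prop}\label{p1}
Let $0<q\le1$ and $n\ge1$. For all large $N$ and all $k\le N/\log N$,
\[
qS_k^\sigma\le k\Big(L(\sigma q)+\frac Cn\Big)+(1-q)\log N+\log k+Cn .
\]
\end{prop}

\begin{proof}
Evolve $k$ vectors by \eqref{rec}. For a set $H$ of $k$ sites let $p_H(r)$ be the corresponding minor of the resulting $N\times k$ matrix. In each step, every row receives a multiple of one and the same row $\kappa_r$. By multilinearity,
\[
|p_H(r)|\le C\prod_{i\in H}A(y_i(r))\Big(|p_H(r-1)|+\frac1N\sum_{H'\sim H}|p_{H'}(r-1)|\Big),
\]
where $H'\sim H$ means that the two sets differ by the exchange of one site. Each set has at most $kN$ such neighbours.

Raise this to the power $q$, using subadditivity, and iterate $n$ times. Along a chain of $n$ steps every set differs from the initial one in at most $n$ sites. Replacing each of them by the initial set in the products of $A$ therefore costs at most a factor $C^{n^2}$. We get
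\[
\sum_H|p_H(n)|^q\le C^{n^2}(2kN^{1-q})^n\sum_H|p_H(0)|^q\prod_{i\in H}\Pi_i(0,n)^q .
\]
By Lemma \ref{l3}(ii) and \eqref{rpf}, for each fixed $H$,
\[
\E\Big(1_G\prod_{i\in H}\Pi_i(0,n)^q\,\Big|\,\cF_0\Big)\le\big(Ce^{nL(\sigma q)}\big)^k .
\]
The same holds from any starting time. Apply Observation \ref{o2} to the sum $Z_t$ of the $q$-th powers of the absolute values of all $k\times k$ minors of $M_t$, and use \eqref{Sk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}.]
Divide the inequality of Proposition \ref{p1} by $qk$, let $N\to\infty$, and then let $n\to\infty$. This gives the two bounds. For $s\ge1$ take $q=s^{-1/2}$, and note that $L(\sigma q)\le\sigma q\lambda_*+Cq^2$. Since $\lambda_k^\sigma\le S_k^\sigma/k$, we get $\limsup\lambda_k^\sigma\le\sigma\lambda_*+Cs^{-1/2}$. Now take $s$ to be a large multiple of $\delta^{-2}$.
\end{proof}

\subsection{The largest exponent}

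For $k=1$ Proposition \ref{p1} is too crude, and we use the distribution of the sites a second time.

\begin{prop}\label{p2}
$\limsup_{N\to\infty}\lambda_1\le\log d$.
\end{prop}

\begin{proof}
Let $\sigma=1$ and fix $n$. By \eqref{rec},
\begin{equation}\label{duh}
z_i(r)=\Pi_i(0,r)z_i(0)+\eps\sum_{s=1}^r\kappa_s\,w'(y_i(s))\,\Pi_i(s,r),\qquad\kappa_{r+1}=\langle z_i(r)\rangle .
\end{equation}
Let $g$ be the composition of the $r-s$ circle maps which carries $y_i(r)$ to $y_i(s)$. Then
\[
\langle w'(y_i(s))\Pi_i(s,r)\rangle=\int(w\circ g)'\dd\mu^{y(r)},\qquad
\langle\Pi_i(s,r)\rangle=\int g'\dd\mu^{y(r)} .
\]
Shrink $\cU_n$ so that on $G$, for $s\le r\le n$, both integrals are within $1$ of the integrals against $\rho_*$. The first is then bounded by $\|w\|\,|\rho_*|_{TV}+1\le C$, and the second by $Cd^{r-s}$.

Put $E_r=\langle\Pi_i(0,r)|z_i(0)|\rangle$. On $G$ we obtain $|\kappa_{r+1}|\le E_r+C|\eps|\sum_{s\le r}|\kappa_s|$. As $C|\eps|\le1/2$, this implies $|\kappa_{r+1}|\le\sum_{s=0}^r(3/2)^{r-s}E_s$. Inserting this in \eqref{duh} and using $d\ge2$, we find
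\[
\langle|z_i(n)|\rangle\le C\sum_{s=0}^nd^{n-s}E_s\qquad\text{on }G .
\]
By Lemma \ref{l3}(ii), $\E(1_G\Pi_i(0,s)\mid\cF_0)\le C\sum_\alpha D_s(x_i,\alpha)/D_n(x_i,\alpha)$. This is at most $Cd^s$, by \eqref{rpf} with $q=0$ applied to each of the $d^s$ classes of $\alpha$ modulo $d^s$.

So Observation \ref{o2} applies, with $\Gamma=C(n+1)d^n$, to the sum of the absolute values of the entries of $M_t$. Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{Nondegenerate pairs}

Suppose that $T$ is not smoothly conjugate to $x\mapsto dx$, and fix $\sigma$. By strict convexity of $L_T$, some invariant measure gives $\log A$ an average larger than $\chi_\sigma(T)$. Hence so does some periodic orbit. Call its average $\bar\chi$.

A \textit{path} is a sequence $\omega=(\omega_0,\omega_1,\dots)$ with $T\omega_r=\omega_{r-1}$ which converges to this periodic orbit. Paths start from every point, since preimages are dense. Put
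\[
\Pi_r(\omega)=\prod_{l=1}^rA(\omega_l),\qquad
\xi_r(\omega)=\frac{b(\omega_r)}{\Pi_r(\omega)},\qquad
\Xi(\omega,\zeta)=\sum_{r\ge1}\xi_r(\omega)\zeta^{r-1}.
\]
The sequence $e^{-r\bar\chi}\Pi_r(\omega)$ is bounded above and below, so $\Xi$ is holomorphic for $|\zeta|<e^{\bar\chi}$.

\begin{obs}\label{o3}
For $|\zeta|<e^{\bar\chi}$, equation \eqref{coh} has a $C^1$ solution if and only if $\Xi(\omega,\zeta)$ depends only on $\omega_0$. Indeed, iterating \eqref{coh} along a path gives $B(\omega_0)=\Xi(\omega,\zeta)$. Conversely, if $\Xi(\omega,\zeta)=B(\omega_0)$, then separating the first term of the series gives \eqref{coh}. This $B$ is $C^1$, because a path continues smoothly to nearby starting points and, by bounded distortion, the series can be differentiated termwise.
\end{obs}

By compactness, the condition on \eqref{coh} is therefore equivalent to the following. There are $\Lambda_0\in(e^{\chi_\sigma(T)},e^{\bar\chi})$ and finitely many pairs of paths $\omega^j,\tilde\omega^j$ with $\omega_0^j=\tilde\omega_0^j$ such that the functions
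\begin{equation}\label{cj}
f^j(\zeta)=\Xi(\omega^j,\zeta)-\Xi(\tilde\omega^j,\zeta)=\sum_{r\ge1}f_r^j\zeta^{r-1}
\end{equation}
have no common zero in $|\zeta|\le\Lambda_0$.

\begin{proof}[Proof of Theorem \ref{t3}.]
Having two periodic orbits with different exponents is an open and dense property. The paths persist under perturbation and the $f^j$ vary continuously, so nondegeneracy is open.

For density we may treat the two signs one after the other. Fix $\Lambda_0\in(e^{\chi_\sigma(T)},e^{\bar\chi})$. Take two points that are not eventually periodic and have disjoint grand orbits. From each of them take two paths with different first steps. The points $\omega_r$, $r\ge1$, of these four paths are distinct and accumulate only at the periodic orbit. So a small smooth perturbation can change $w'(\omega_1^j)$, $T'(\omega_1^j)$ and $T'(\omega_2^j)$ while it keeps the paths and all other data in \eqref{cj}. For fixed $\zeta$, the value $f^j(\zeta)$ is a nonconstant polynomial in $w'(\omega^j_1)$ if $\sigma=1$, and in $T'(\omega_1^j),T'(\omega_2^j)$ if $\sigma=-1$. First arrange that $f^1(0)\ne0$. Then $f^1$ has finitely many zeros in $|\zeta|\le\Lambda_0$, and we arrange that $f^2$ vanishes at none of them.

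In the example $T'(0)\ne2$, so $T$ is not smoothly conjugate to the doubling map. Suppose that \eqref{coh} has solutions along a sequence $\beta\to0$, $\beta\ne0$. Note that $|\zeta|\le\max A=2^\sigma+o(1)$.

Let $\sigma=1$. Since $T$ and $w'$ are odd, we may replace $B$ by its odd part, and then $\|B\|\le\|B'\|$. Differentiating \eqref{coh} gives $(\min T'^2-|\zeta|-\|T''\|)\|B'\|\le\|w''\|$. So along a subsequence $B$ converges uniformly to a solution of $B(2x)-\frac\zeta2B(x)=\frac12w'(x)$ with $|\zeta|\le2$.

Let $\sigma=-1$. Differentiating \eqref{coh} gives $B'\circ T=(T''/T'^2)\,B\circ T+\zeta B'$, so $\|B'\|\le C|\beta|\|B\|$. As $B\not\equiv0$, we have $B=B(0)(1+\beta B_1)$ with $B_1$ bounded in $C^1$. The function $(B\circ T)/T'-\zeta B$ is constant. At first order in $\beta$, this says that a limit of $B_1$ solves $B_1(2x)-2\zeta B_1(x)=\pi\cos2\pi x+\mathrm{const}$ with $|\zeta|\le\frac12$.

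In both cases we have a continuous $\phi$ and a number $|\eta|\le1$ whose Fourier coefficients satisfy $\eta\hat\phi(1)\ne0$ and $\hat\phi(2^{l-1})=\eta\hat\phi(2^l)$ for $l\ge1$. This contradicts the Riemann--Lebesgue lemma.
\end{proof}

From now on $(T,w)$ is nondegenerate. We use this in the following form.

\begin{lem}\label{l4}
There are $s_0$ and $c_0>0$ such that every sequence with $v_1=1$ and $|v_r|\le\Lambda_0^{r-1}$ satisfies
\[
\Big|\sum_{r\ge1}f_r^jv_{s+r}\Big|\ge c_0\qquad\text{for some $j$ and some }0\le s\le s_0 .
\]
\end{lem}

\begin{proof}
The $f^j$ have no common zero in the closed disc of radius $\Lambda_0$. So there are functions $g^j(\zeta)=\sum_{s\ge0}g_s^j\zeta^s$, holomorphic near that disc, with $\sum_jg^jf^j=1$. Hence $\sum_{j,s}g_s^j\sum_rf_r^jv_{s+r}=v_1=1$. For large $s_0$ the terms with $s>s_0$ contribute at most $1/2$, uniformly in $v$.
\end{proof}

\subsection{The two bands}\label{s44}

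Let $\eps\ne0$, fix $\sigma$, and put
\[
\chi=\chi_\sigma(T_*),\qquad I=\chi-L(\sigma).
\]
For small $\eps_0$ we have $e^\chi<\Lambda_0$ by continuity, and $I\ge c$ by strict convexity. Fix a small $\delta>0$ and put
\[
\Lambda=e^{\chi-3\delta},\qquad n=\Big\lfloor\frac{(1-\delta)\log N}{I+3\delta}\Big\rfloor,\qquad
\ell=\lfloor\delta\log N\rfloor,\qquad K=2\lfloor c_1\delta\log N\rfloor ,
\]
where the small constant $c_1$ depends only on $T$ and $w$. Note that $\ell\le n$.

Let $V\subset\R^N$ be an $\cF_0$-measurable subspace of dimension $K$. The next two lemmas describe the two halves of a cycle: $V$ is transmitted to the kicks, and the kicks are amplified by rare sites. All probability estimates are uniform in $V$.

\begin{lem}\label{l5}
With probability tending to $1$ there are $z^1,\dots,z^K\in V$ with $\|z^e\|=1$, and times $r_1,\dots,r_K\in[2,\ell]$, such that
\[
\big|\det\big(\kappa_{r_j}(z^e)\big)_{j,e}\big|\ge(C^{-\ell}/N)^K .
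\]
\end{lem}

\begin{proof}
There are $r_0$ and $c_2>0$ such that every point of $\T$ has two backward $T$-orbits $(\omega_r)$ of length $r_0$ on which the values of $u(\omega_{r_0})\prod_{l<r_0}A(\omega_l)$ differ by at least $2c_2$. If $\sigma=1$, follow two periodic orbits with different exponents for a long time. If $\sigma=-1$, use that $w'$ takes both signs and that preimages become dense. Here $w$ is not constant, since otherwise $B=0$ would solve \eqref{coh} for $\sigma=1$.

We claim that for every $\cF_0$-measurable $z$ with $\|z\|=1$,
\begin{equation}\label{anti}
\P\Big(\max_{1\le r\le r_0}|\kappa_r(z)|\ge c/N\ \Big|\ \cF_0\Big)\ge c .
\end{equation}
Choose $i$ with $|z_i|=1$, and fix the labels of all other sites for $r_0$ steps. Compare the two labels of site $i$ that correspond to the two backward orbits above, and consider
\[
X=\big\langle u(y_j(r_0))\,\Pi_j(0,r_0-1)\,z_j\big\rangle .
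\]
Between the two labels, the term $j=i$ changes $X$ by at least $(2c_2-C|\eps|)/N$. By Observation \ref{o1}, the other terms change it by at most $C|\eps|/N$. So $|X|\ge c_2/(2N)$ for one of the two labels. On the other hand, \eqref{rec} gives $|X|\le C\max_{r\le r_0}|\kappa_r|$. Now Lemma \ref{l3}(i) yields \eqref{anti}.

Start with $V_1=V$. At stage $l\ge1$, as long as $V_l\ne0$, choose an $\cF_{lr_0}$-measurable $z\in V_l$ with $\|z\|=1$. Then $\|z(lr_0)\|\ge C^{-lr_0}$. Apply \eqref{anti} from time $lr_0$. With conditional probability at least $c$ there is $r\in(lr_0,(l+1)r_0]$ with $|\kappa_r(z)|\ge C^{-\ell}/N$. In that case record $z$ and $r$, and put $V_{l+1}=V_l\cap\ker\kappa_r$. Otherwise put $V_{l+1}=V_l$.

We perform $\lfloor\ell/r_0\rfloor-1$ stages. If $c_1$ is small, then with probability tending to $1$ there are $K$ successes among them. The recorded pairs give a triangular matrix with diagonal entries of modulus at least $C^{-\ell}/N$.
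\end{proof}

\begin{lem}\label{l6}
There is $c'>0$, depending on $\eps$ and $\delta$ but not on $N$, such that with probability tending to $1$
\[
\|z(n)\|\ge c'\Lambda^n\max_{2\le r\le n}\Lambda^{-r}|\kappa_r(z)|\qquad\text{for all }z\in V .
\]
\end{lem}

\begin{proof}
\textbf{Step 1: fast labels.} Let $n_0$ be large, depending on $\delta$. Call a label $\alpha$ modulo $d^{n_0}$ \textit{fast} at $x$ if
\[
|\sigma\log D_{n_0}(x,\alpha)-n_0\chi|\le\delta n_0 .
\]
By \eqref{rpf} for $q$ near $\sigma$ and the exponential Chebyshev inequality, fast labels carry at least half of the sum $\sum_\alpha D_{n_0}^{\sigma-1}$. Hence
\[
\sum_{\alpha\text{ fast}}D_{n_0}(x,\alpha)^{-1}\ge c\,e^{-n_0(I+\delta)} .
\]
So, in the situation of Lemma \ref{l3}(ii), a site has a fast label with conditional probability at least $e^{-n_0(I+2\delta)}$. If it does, its product of $A$ over these $n_0$ steps is at least $e^{n_0(\chi-2\delta)}$.

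\textbf{Step 2: types of sites.} Let $\eta>0$ be small and $R$ large. Let $\omega$ be one of the paths in \eqref{cj}. We say that site $i$ has \textit{type $\omega$ at time $t$} if
\begin{itemize}
\item $y_i(t)$ is within $\eta$ of $\omega_0$,
\item during the next $R$ steps it follows the same inverse branches as $\omega$,
\item it then has fast labels in $\lceil n/n_0\rceil$ consecutive blocks of length $n_0$.
\end{itemize}
Let $\mathcal G$ be the event that, for all $r\le3n$, the measure $\mu^{y(r)}$ lies in $\cU_{n_0}$ and gives mass at least $c\eta$ to the $\eta$-neighbourhood of each $\omega_0^j$. By Lemma \ref{l2}, $\P(\mathcal G)\to1$.

Put $\xi_r^i=b(y_i(t+r))/\Pi_i(t,t+r)$. We claim that $\eta$ and $R$ can be chosen so that on $\mathcal G$ every site of type $\omega$ at a time $t<n$ satisfies
\begin{equation}\label{err}
\Lambda^s\sum_{r=1}^n\Lambda^{r-1}|\xi_r^i-\xi_r(\omega)|\le\frac{c_0}4\qquad(0\le s\le s_0).
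\end{equation}
Fix $\Lambda_1\in(\Lambda_0,e^{\bar\chi})$, and let $\eps_0\le\eta$. Inverse branches contract, so $y_i(t+r)$ is within $C\eta$ of $\omega_r$ for all $r\le R$. For small $\eta$ it follows that $\Pi_i(t,t+r)\ge c\Lambda_1^r$ for $r\le R$. By dominated convergence, the terms $r\le R$ in \eqref{err} contribute at most $c_0/8$ if $\eta$ is small, even with $\Lambda$ replaced by $\Lambda_0$. This choice of $\eta$, and hence of $\eps_0$, depends neither on $R$ nor on $\delta$.

For $r>R$, Step 1 gives $\Pi_i(t,t+r)\ge c\,C^{-n_0}\Lambda_1^Re^{(r-R)(\chi-2\delta)}$. So the terms $r>R$ contribute at most $(\Lambda_0/\Lambda_1)^R$ times a constant that depends on $n_0$ and $\delta$. A large $R$, independent of $N$, gives \eqref{err}. The same bounds show that
\begin{equation}\label{grow}
\Pi_i(t,n)\ge c''\Lambda^{n-t},
\end{equation}
with $c''>0$ independent of $N$.

\textbf{Step 3: all types are present.} For $t<n$ and each $j$, let $E_{t,j}$ consist of the first $\lfloor N/\log N\rfloor$ sites with $y_i(t)$ within $\eta$ of $\omega_0^j$. On $\mathcal G$ there are enough such sites. For $z\in V$, the \textit{upper half} of $E_{t,j}$ is the set of its sites where $z_i(t)$ is at least the median over $E_{t,j}$. The \textit{lower half} is defined with the opposite inequality.

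We claim that with probability tending to $1$, for all $t$, $j$ and $z\in V$, each half contains a site of type $\omega^j$ and a site of type $\tilde\omega^j$ at time $t$.

The halves are determined by the signs of the fewer than $N^2$ linear forms $z_i(t)-z_{i'}(t)$ on $V$. These have at most $(2N^2+1)^K$ sign patterns. So the halves form an $\cF_t$-measurable family of at most $\exp(C\log^2N)$ sets.

Fix one of these sets and one of the two types. Follow the subset of its sites which have met the requirements so far. In the first $R$ steps, by Lemma \ref{l3}(i), the indicators of survival dominate independent Bernoulli variables with parameter $C^{-R}$. In each later block, condition on the labels outside the surviving set. Either these labels rule out $\mathcal G$, or, by Step 1, the indicators dominate independent Bernoulli variables with parameter $e^{-n_0(I+2\delta)}$.

Suppose that in each block the number of survivors is at least half of the mean of these Bernoulli sums. For large $n_0$ and $N$, their number then never falls below
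\[
\tfrac15C^{-R}\frac N{\log N}\,e^{-(n+n_0)(I+3\delta)}\ge N^{\delta/2}.
\]
By Chernoff's bound, the probability that this fails in some block while $\mathcal G$ holds is at most $\exp(-N^{\delta/3})$. A union bound proves the claim.

\textbf{Step 4: no cancellation.} Assume $\mathcal G$ and the event of Step 3, and let $z\in V$. If $\sigma=1$, put $\kappa'_r=\kappa_r$ for $1\le r\le n$. If $\sigma=-1$, put $\kappa_r'=\kappa_{r+1}$ for $1\le r\le n-1$. For larger $r$ put $\kappa_r'=0$. Solving \eqref{rec} from a time $t<n$ gives
\begin{equation}\label{sol}
\frac{z_i(n)}{\Pi_i(t,n)}=z_i(t)+Y_t+\eps\sum_{r\ge1}\kappa'_{t+r}\,\xi_r^i ,
\end{equation}
where $Y_t$ does not depend on $i$. Namely, $Y_t=0$ if $\sigma=1$, and $Y_t=\eps\kappa_{t+1}$ if $\sigma=-1$, because then $h=A$.

Let $r_*$ maximize $\Lambda^{-r}|\kappa_r'|$. We may assume that $\kappa'_{r_*}\ne0$. The sequence $v_r=\kappa'_{r_*-1+r}/\kappa'_{r_*}$ satisfies $v_1=1$ and $|v_r|\le\Lambda^{r-1}\le\Lambda_0^{r-1}$. By Lemma \ref{l4} there are $j$ and $t=r_*-1+s$, with $0\le s\le s_0$, such that
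\[
\Delta=\eps\sum_{r\ge1}f_r^j\kappa'_{t+r}\qquad\text{satisfies}\qquad|\Delta|\ge c_0|\eps\kappa'_{r_*}| .
\]
In particular $t<n$. By Step 3 we can take a site $i$ of type $\omega^j$ and a site $i'$ of type $\tilde\omega^j$ from opposite halves, in such a way that $(z_i(t)-z_{i'}(t))\Delta\ge0$. Subtract \eqref{sol} for these two sites and use \eqref{err}:
\[
\Big|\frac{z_i(n)}{\Pi_i(t,n)}-\frac{z_{i'}(n)}{\Pi_{i'}(t,n)}\Big|\ge|\Delta|-\frac{c_0}2|\eps\kappa'_{r_*}|\ge\frac{c_0}2|\eps\kappa'_{r_*}| .
\]
Together with \eqref{grow} and $|t-r_*|\le s_0+1$, this proves the lemma.
\end{proof}

\begin{prop}\label{p3}
For every small $\delta>0$ and all large $N$ we have $S_K^\sigma\ge K(L(\sigma)-C\delta)$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the unit ball of the supremum norm. For an invertible matrix $M$ put
\[
\mathrm{Jac}(M,V)=\frac{\mathrm{vol}(V\cap\mathcal B)}{\mathrm{vol}(V\cap M^{-1}\mathcal B)} .
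\]
This quantity is multiplicative under composition. It is at most $\|\wedge^KM\|$ times a constant that depends only on $N$. We always have $\mathrm{Jac}(M_n,V)\ge C^{-nK}$.

Suppose that the conclusions of Lemmas \ref{l5} and \ref{l6} hold, and compute volumes in the basis $z^1,\dots,z^K$. The set $V\cap\mathcal B$ contains the convex hull of the vectors $\pm z^e$, which has volume $2^K/K!$. On $V\cap M_n^{-1}\mathcal B$, each functional $\kappa_{r_j}$ is bounded by $C^\ell/(c'\Lambda^n)$. Hence
\[
\mathrm{Jac}(M_n,V)\ge\frac1{K!}\Big(\frac{c'\Lambda^n}{C^\ell N}\Big)^K .
\]
Since $\log N\le n(I+C\delta)$ and $\ell\le C\delta n$, the logarithm of the right hand side is at least $nK(\chi-I-C\delta)=nK(L(\sigma)-C\delta)$ for large $N$.

The exceptional event has probability $o(1)$. So, with a larger $C$,
\[
\E\log\mathrm{Jac}(M_n,V)\ge nK(L(\sigma)-C\delta),
\]
uniformly in $V$. Apply this, by stationarity, to the consecutive intervals of length $n$. At time $ln$ use the subspace $M_{ln}V$, which is $\cF_{ln}$-measurable. The claim follows from multiplicativity and \eqref{Sk}.
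\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}.]
The inequalities $-L(-1)<\lambda_*<\log d$ follow from the strict convexity of $L$.

Proposition \ref{p1} with $q=1$ shows that
\begin{equation}\label{up}
\limsup_{N\to\infty}S_{k_N}^\sigma/k_N\le L(\sigma)\qquad\text{if }k_N\to\infty,\quad k_N\le N/\log N .
\end{equation}
Apply this with $k_N=K/2$ and combine it with Proposition \ref{p3}. For large $N$,
\[
\lambda^\sigma_{K/2}\ge\frac{S_K^\sigma-S_{K/2}^\sigma}{K/2}\ge L(\sigma)-C\delta .
\]
As $\delta$ is arbitrary and the exponents are ordered, this is (B). Part (A) follows from (B) and Proposition \ref{p2}. The first statement of (C) follows from (B) and \eqref{up}, and the second from Theorem \ref{t1}.
\end{proof}

\section{Concluding remarks}\label{s5}

We set out to describe the Lyapunov spectrum of weakly coupled expanding maps for large $N$. For a nondegenerate pair $(T,w)$ the outcome is the following.
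\begin{itemize}
\item All but order $\log N$ exponents are close to the exponent of one site driven by the stationary mean field.
\item Both bands predicted in \cite{TCGPT} exist and contain order $\log N$ exponents. Their limiting values are $\log d$ and $-L(-1)$.
\item The largest exponent converges to $\log d$, the topological entropy of the site map, however small the nonzero coupling is.
\end{itemize}

Several points are not settled here. We give no rate of convergence, so the correction of order $1/\log N$ proposed in \cite{TCGPT}, and disputed for other models in \cite{VLP}, remains open. In the window $k\asymp\log N$ we have not determined the exact profile, which is the content of Conjecture 1. We also make no claim about the limit of $\lambda_N$ itself. The cancellation used in Proposition \ref{p2} is not available for the inverse matrices, and a few collective exponents may lie below the lower band.

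Finally, the lower bounds use that the coupling in \eqref{model} enters the Jacobian through a matrix of rank one. For a general pair interaction, the kicks are functions rather than numbers, and Lemma \ref{l4} would need a replacement. Site maps with critical points, such as the logistic maps of \cite{Kan}, are also outside the scope of the present method.

\end{document}
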